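# Independent sets and 3-colorings in graph classes excluding a chain of thetas

Claude

*Autonomous unpublished manuscript*

Maximum Weight Independent Set is tractable in graph classes with few minimal separators, but already the theta graphs have exponentially many. We show that tractability extends far beyond this obstruction. Maximum Weight Independent Set and List 3-Coloring can be solved in quasipolynomial time in every class that excludes a fixed chain of theta graphs as an induced minor. Together with known hardness constructions, this gives a dichotomy for both problems in $H$-induced-minor-free graphs, for every graph $H$ whose vertices of degree at least three are pairwise at distance at least four.

## 1 Introduction

A graph class is *tame* if its graphs have polynomially many minimal separators. Tame classes are of interest because many hard problems, including Maximum Weight Independent Set (MWIS), are polynomial-time solvable on them [11]. Milanič and Pivač [20] began their systematic classification, using theta graphs, walls, and the line graphs of both as obstructions. The classification is now complete for finitely many forbidden induced subgraphs [12, 14].

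Behind this work is the question of which obstructions actually cause hardness. Tameness gives only a small part of the answer. Recall that $H$ is an *induced minor* of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. The class of $H$-induced-minor-free graphs is tame only when $H$ is an induced minor of one of two five-vertex graphs [21]. Dallard, Milanič, and Štorgel [9] asked whether MWIS is nevertheless tractable for every planar $H$. Bonnet and Chang [2] showed that it is not, and asked which graphs $H$ allow a polynomial or quasipolynomial algorithm. We answer the quasipolynomial question for all sufficiently subdivided graphs.

**Statement of the main result.** The *theta graph* $\theta_{k,\ell}$ consists of $k$ internally disjoint paths of length $\ell$ with common endpoints. A running time is *quasipolynomial* if it is $2^{(\log n)^{O(1)}}$ on $n$-vertex graphs.

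**Definition.** For $h\ge3$, the *theta chain* $\Xi_h$ consists of vertices $x_0,\dots,x_h$ and, for each $i\in\{1,\dots,h\}$, a copy of $\theta_{h,h}$ with endpoints $x_{i-1}$ and $x_i$. The copies are otherwise disjoint.

**Theorem 1.** *For every $h\ge3$, MWIS and List 3-Coloring can be solved in quasipolynomial time in $\Xi_h$-induced-minor-free graphs.*

A *branch vertex* is a vertex of degree at least three. The *skeleton* of $H$ is the simple graph on the branch vertices of $H$ in which two are adjacent if they are joined by a path whose internal vertices all have degree two. A *linear forest* is a possibly empty disjoint union of paths.

**Theorem 2.** *Let $H$ be a graph.*

*i) If the skeleton of $H$ is a linear forest, then MWIS and List 3-Coloring can be solved in quasipolynomial time in $H$-induced-minor-free graphs.*

*ii) If it is not, and the branch vertices of $H$ are pairwise at distance at least four, then both problems are NP-hard in $H$-induced-minor-free graphs.*

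In particular, Theorem 2 classifies every $H$ obtained from an arbitrary graph by subdividing each edge at least three times. Part i) is the contribution of this paper. Part ii) follows from the constructions in [2, 8].

Part i) covers all thetas $\theta_{k,\ell}$, all subdivided stars and caterpillars, all cycles, and all disjoint unions of these. It also applies to outerstring graphs given without a representation, since they exclude $\theta_{3,4}$, the 1-subdivision of $K_{2,3}$.

**Related work.** MWIS is polynomial-time solvable when $H=\theta_{k,2}$ [9]. Quasipolynomial algorithms for MWIS were known when $H$ is a path [13, 23], a cycle [16], a subdivided claw [15], or a disjoint union of triangles [1]. The result of [15] holds even if the subdivided claw is excluded only as an induced subgraph. For disjoint copies of a long cycle or a long theta, the known results were approximation schemes and subexponential exact algorithms [3, 7]. List 3-Coloring was known to be quasipolynomial when $H$ is a path [23], and in tame classes [24].

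Several of our tools are borrowed.

- Packing many almost disjoint separators by branching is due to Gartland and Lokshtanov [13]; see [5] for its use with induced minors.
- Measuring progress by counting short paths comes from [23].
- The halving step in Proposition 14 adapts a lemma of Rzążewski [24].
- Section 4 uses the iterated layering of Klein, Plotkin, and Rao [17] and the sparsification method of Korhonen [18].
- Building an induced minor from random paths follows Korhonen and Lokshtanov [19].

The main new steps are Propositions 8 and 15. The configuration in Proposition 8 is related to the constellations of [6].

**Structure of the paper.** Section 2 contains definitions and cited results. Section 3 identifies a configuration that forces a theta chain. In Section 4 we use it to find balanced separators made of few balls. Section 5 develops the branching operations, and Section 6 proves Theorems 1 and 2.

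## 2 Preliminaries

Graphs are finite and simple, and $\log$ is binary. Fix $h\ge3$ and let $\mathcal G$ be the class of $\Xi_h$-induced-minor-free graphs. Throughout, $n\ge2$ is an upper bound on the number of vertices. A quantity is *polylogarithmic* if it is at most $(\log 2n)^c$ for some $c$ depending only on $h$.

Two vertex sets *touch* if they intersect or an edge joins them. Otherwise they are *anticomplete*. A *connected set* is a nonempty set inducing a connected subgraph. The *ball* of radius $R$ with center $z$ is the set of vertices at distance at most $R$ from $z$. For a partition $\mathcal P$ of $V(G)$ into connected sets, $G/\mathcal P$ is obtained by contracting each part.

Let $A$ and $B$ be anticomplete. A *link* between them is an induced path in $G-(A\cup B)$ such that exactly the first vertex has a neighbor in $A$ and exactly the last vertex has a neighbor in $B$. A link is *long* if it has at least $h$ vertices.

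**Observation 3.**

*i) A connected set touching two anticomplete sets $A,B$ contains a link between them.*

*ii) Let $H$ be a loopless multigraph. Suppose that $G$ has pairwise anticomplete connected sets $X_u$ for $u\in V(H)$, and pairwise anticomplete paths $P_e$ for $e\in E(H)$. Suppose that for $e=uv$, the path $P_e$ is a link between $X_u$ and $X_v$ and touches no other $X_w$. Then a subdivision of $H$ is an induced minor of $G$.*

*iii) If in ii) all links are long and $H$ is a path of length $h$ with each edge repeated $h$ times, then $G\notin\mathcal G$.*

*Proof.* For i), take a shortest path from $N[A]$ to $N[B]$ within the set. For ii) and iii), delete all other vertices, contract each $X_u$, and shorten the links as needed. ∎

We use three known results.

**Theorem 4 (Chekuri and Chuzhoy [4]).** *There is an integer $\gamma$ such that, for all integers $w\ge2$, every graph of treewidth at least $w^\gamma$ has a subgraph of maximum degree at most three and treewidth at least $w$.*

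**Theorem 5 (Korhonen [18]).** *For every planar graph $H$ and every $\Delta$, the $H$-induced-minor-free graphs of maximum degree at most $\Delta$ have bounded treewidth.*

**Theorem 6 (see Filtser [10]).** *For every $\rho\ge1$, the vertex set of every graph can be partitioned into sets inducing connected subgraphs of diameter $O(\rho\log n)$ so that each ball of radius $\rho$ meets $O(\log n)$ parts.*

We recall the proof of Theorem 6, which uses the random shifts of [22]. Work in one component. Give each vertex $u$ an independent exponential variable $\delta_u$ of mean $\rho$. Assign each vertex $v$ to the $u$ with the highest *score* $\delta_u-\operatorname{dist}(u,v)$. Then every shortest $u,v$-path is assigned to $u$ and has length at most $\delta_u$.

If the part of $u$ meets the ball of radius $\rho$ around $z$, then the score of $u$ at $z$ is within $2\rho$ of the highest. Condition on the $(j+1)$-st highest score at $z$ and on the set of $j$ vertices above it. Each of them independently exceeds it by more than $2\rho$ with probability at least $e^{-2}$. So the ball meets more than $j$ parts with probability at most $(1-e^{-2})^j$. A union bound over all $z$ and all $\delta_u$ finishes the proof.

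## 3 A configuration forcing a theta chain

We show that a constant number of anticomplete connected sets cannot all touch many sets that are far from each other. Put
$$r=2^{h+1}h^2,\quad m=\lceil\log n\rceil,\quad \alpha=64rm^r,\quad \beta=8m^r(4\alpha)^r,\quad t=\beta^{h+1}.$$
Thus $r$ is constant and $t$ is polylogarithmic.

In a *labeled graph*, each vertex carries at most one letter. An *$x$-vertex* is a vertex carrying the letter $x$.

**Lemma 7.** *Let $\Lambda$ be a set of at least $2\alpha$ letters. Let $T_j$, $j\in J$, be rooted connected labeled graphs, each containing every letter of $\Lambda$, where $1\le|J|\le r$. Then there are a letter $x\in\Lambda$, a set $\Lambda'\subseteq\Lambda\setminus\{x\}$ with $|\Lambda'|\ge|\Lambda|/\beta$, and a set $J'\subseteq J$ with $|J'|\ge|J|/2$, such that for all $j\in J'$:*

*i) some path from the root of $T_j$ to an $x$-vertex contains no letter of $\Lambda'$;*

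*ii) some connected subgraph of $T_j$ contains every letter of $\Lambda'$ and no $x$-vertex.*

*Proof.* Let $s=\lfloor|\Lambda|/\alpha\rfloor\ge2$. For each $j$ separately, repeat the following while at least $s$ letters of $\Lambda$ are unassigned. Choose a connected subgraph $F$ of $T_j$ with the fewest vertices among those containing at least $s$ unassigned letters, and assign $s$ of these letters to $F$. For each such letter $y$, write $F_j(y)=F$ and call $\lfloor\log|V(F)|\rfloor$ the *$j$-level* of $y$. Levels lie in $\{1,\dots,m\}$, and at most $2\alpha$ subgraphs are chosen for each $j$.

Suppose that $y$ has $j$-level $\lambda$. Every connected subgraph of $T_j$ with fewer than $2^\lambda$ vertices contains fewer than $s$ letters of $j$-level $\lambda$. Indeed, all those letters were still unassigned when the first subgraph of that level was chosen. Now $F_j(y)$ has a spanning walk with fewer than $2^{\lambda+2}$ vertices. This walk splits into at most eight walks, each with at most $2^{\lambda-1}$ vertices. Hence $F_j(y)$ contains fewer than $8s$ letters of $j$-level $\lambda$.

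At least $|\Lambda|-rs\ge|\Lambda|/2$ letters are assigned for every $j$. Among them choose a set $\Lambda_1$ of size at least $|\Lambda|/(2m^r)$ on which the $j$-level is constant for each $j$. For $y\in\Lambda_1$, the subgraphs $F_j(y)$, $j\in J$, together contain fewer than $8rs\le|\Lambda_1|/4$ letters of $\Lambda_1$.

Call $(x,y)\in\Lambda_1^2$ *free* if $x$ occurs in no $F_j(y)$ and $y$ occurs in no $F_j(x)$. This relation is symmetric and implies $x\ne y$. At least half of all ordered pairs are free.

Say that $x$ *precedes* $y$ in $T_j$ if the nearest $x$-vertex is no farther from the root than the nearest $y$-vertex. By symmetry, for at least a quarter of all ordered pairs, $(x,y)$ is free and $x$ precedes $y$ in at least half of the graphs. Fix an $x$ with at least $|\Lambda_1|/4$ such partners $y$.

Classify these partners by the tuple $(F_j(y))_{j\in J}$ and by the set of indices at which $x$ precedes $y$. There are at most $(4\alpha)^r$ classes. Let $\Lambda'$ be a largest class and let $J'$ be its set of indices. Then $|\Lambda'|\ge|\Lambda|/\beta$. For $j\in J'$, a shortest path from the root to an $x$-vertex satisfies i). The subgraph $F_j(y)$, which is the same for all $y\in\Lambda'$, satisfies ii). ∎

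**Proposition 8.** *Let $T_1,\dots,T_r$ be pairwise anticomplete connected sets in a graph $G$. Let $\mathcal X$ be a family of $t$ pairwise anticomplete connected sets, each touching every $T_j$. Suppose that for all $j$ and all distinct $X,X'\in\mathcal X$, every path in $G[T_j]$ from $N[X]$ to $N[X']$ has at least $h$ vertices. Then $G\notin\mathcal G$.*

The members of $\mathcal X$ are allowed to intersect the sets $T_j$.

*Proof.* Use the members of $\mathcal X$ as letters, labeling $v\in T_j$ with $X$ if $v\in N[X]$. By hypothesis, no vertex gets two letters. Root each $G[T_j]$ arbitrarily.

Apply Lemma 7 in rounds $i=0,\dots,h$, and let $X_i$ be the letter chosen in round $i$. After each round, continue with the alphabet $\Lambda'$ and the index set $J'$. For $j\in J'$, delete the $X_i$-vertices from the current $j$-th graph and keep a component containing all letters of $\Lambda'$. Root this component at a neighbor of a deleted $X_i$-vertex. The choice of $t$ allows all $h+1$ rounds, and the choice of $r$ ensures that at least $h^2$ indices survive them.

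Consider a surviving index $j$ and a round $i\ge1$. The path given by Lemma 7 i) avoids the letters $X_{i+1},\dots,X_h$. It also avoids $X_0,\dots,X_{i-1}$, as their vertices have been deleted. Add to it an $X_{i-1}$-vertex of $T_j$ adjacent to the root. We obtain a connected subset of $T_j$ that touches $X_{i-1}$ and $X_i$ and no other chosen set. It contains a link between $X_{i-1}$ and $X_i$, which is long by hypothesis.

For each $i$, take such links for $h$ surviving indices, using no index twice. Observation 3 iii) applies. ∎

## 4 Balanced separators

We show that graphs in $\mathcal G$ have balanced separators made of polylogarithmically many balls of polylogarithmic radius. Put $\rho=t(h+12)$ and $c=2^r$.

**Lemma 9.** *Every $F\in\mathcal G$ has partitions $\mathcal P_1,\dots,\mathcal P_c$ into connected sets such that each part lies in a ball of $F$ of radius $\rho$, and each closed neighborhood $N_F[v]$ lies in a part of some $\mathcal P_i$.*

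*Proof.* Fix a root in every connected set. To *slice* a connected set $U$ with shift $\sigma\in\{0,2\}$, group its vertices by their distance in $F[U]$ from the root. Use the intervals $[a,a+3]$ with $a\equiv\sigma\pmod4$, and then split each group into its components.

For each $(\sigma_1,\dots,\sigma_r)\in\{0,2\}^r$, start with the components of $F$ and slice all current sets $r$ times, using these shifts in order. This gives $c$ partitions. A closed neighborhood contained in $U$ takes at most three consecutive distance values, so one of the two shifts keeps it in one set. This proves the assertion about neighborhoods.

Let $U_1\supseteq\dots\supseteq U_{r+1}$ be the sets leading to a final part, where $U_{j+1}$ comes from the interval $[a_j,a_j+3]$. If some $a_j\le1$, then $U_{r+1}$ lies in a ball of radius four. Otherwise let $T_j$ be the ball of radius $a_j-2$ in $F[U_j]$ around the root. It is anticomplete to $U_{j+1}$, so $T_1,\dots,T_r$ are pairwise anticomplete. Every vertex of $U_{r+1}$ is within distance five of every $T_j$.

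Suppose that the connected set $U_{r+1}$ lies in no ball of radius $\rho$. Then it contains $t$ vertices pairwise at distance at least $h+12$ in $F$. The balls of radius five around them, together with $T_1,\dots,T_r$, contradict Proposition 8. ∎

**Lemma 10.** *Let $\mathcal P$ partition a graph $F$ into connected sets, and suppose that $\operatorname{tw}(F/\mathcal P)\ge w^\gamma$, where $w\ge2$. Then $F$ has an induced subgraph of treewidth at least $w$ that meets each $P\in\mathcal P$ in a union of at most two shortest paths of $F[P]$.*

*Proof.* Let $W$ be the subgraph of $F/\mathcal P$ given by Theorem 4, and represent each edge of $W$ by an edge of $F$. Each part contains at most three endpoints of these edges. Join them by at most two shortest paths inside the part. The subgraph induced by all these paths contains $W$, apart from its isolated vertices, as a minor. ∎

**Proposition 11.** *There are polylogarithmic integers $q,R\ge1$ such that every $G\in\mathcal G$ has at most $q$ balls of radius $R$ whose deletion leaves only components with at most $n/2$ vertices.*

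*Proof.* Let $\mathcal P$ be a partition from Theorem 6. Its parts have diameter at most $R=O(\rho\log n)$, and each ball of radius $\rho$ meets at most $g=O(\log n)$ parts. Put $b=2(R+1)g$.

Since $\Xi_h$ is planar, Theorem 5 gives a constant $w_0\ge2$ exceeding the treewidth of every graph in $\mathcal G$ of maximum degree at most six. Define $w_i=b(w_{i-1}^\gamma+1)$ for $1\le i\le c$, and put $q=w_c^\gamma$. As $c$ is constant, $q$ is polylogarithmic.

Suppose that $\operatorname{tw}(G/\mathcal P)\ge q$. Lemma 10 gives an induced subgraph $F_c$ of treewidth at least $w_c$ with at most $b$ vertices in each ball of $G$ of radius $\rho$. Apply Lemma 9 to $F_c$. Every part of the resulting partitions $\mathcal P_i$ has at most $b$ vertices.

For $i=c,\dots,1$, we construct an induced subgraph $F_{i-1}$ of $F_i$ with $\operatorname{tw}(F_{i-1})\ge w_{i-1}$. Restrict the parts of $\mathcal P_i$ to $F_i$ and split them into components. Contracting these components leaves treewidth at least $(w_i+1)/b-1\ge w_{i-1}^\gamma$. Let $F_{i-1}$ be given by Lemma 10.

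Let $v\in V(F_0)$, and choose $i$ such that $N_{F_c}[v]$ lies in a part of $\mathcal P_i$. Then $N_{F_i}[v]$ lies in one of the components contracted in step $i$. A vertex has at most three neighbors on a shortest path of a graph containing it. Hence $v$ has degree at most six in $F_{i-1}$, and so in $F_0$. This contradicts the choice of $w_0$.

Thus $G/\mathcal P$ has a tree decomposition with bags of size at most $q$. Weight each part by its size. The deletion of some bag leaves only components of weight at most $n/2$. Each part in that bag lies in a ball of radius $R$. ∎

## 5 Branching operations

We treat the two problems together. An *instance* is a graph $G$ with a list $L(v)$ at each vertex. Either all lists are subsets of $\{0,1\}$, or all are subsets of $\{1,2,3\}$. A *solution* picks a value from each list so that adjacent vertices never have the same nonzero value. In the first case we maximize the weight of the vertices with value 1. In the second case we ask whether a solution exists.

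We always *reduce* instances by applying two rules exhaustively. If $L(v)=\{a\}$ with $a\ne0$, remove $a$ from the lists of the neighbors of $v$. If a list is empty, discard the instance.

A vertex is *active* if its list has at least two values. The *active graph* is the subgraph induced by the active vertices. Its components can be solved independently. Note that any two active vertices have a common nonzero value in their lists.

We say that a property can be *enforced* if, in quasipolynomial time, we can replace any instance by a family of instances with that property. The new instances must be obtained by shrinking lists, and together they must retain every solution. Polylogarithmically many such operations can be performed in succession in quasipolynomial time, even if later operations depend on the instance reached. The graph $G$ itself never changes, so inactive vertices remain available for constructing induced minors.

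Call a vertex set *alive* if all its vertices are active. For a family $\mathcal Q$ of sets, let $\mu_{\mathcal Q}$ be the probability distribution on its alive members proportional to
$$w(Q)=2^{\sum_{v\in Q}|L(v)|}.$$
If no member is alive, put $\mu_{\mathcal Q}=0$.

**Lemma 12.** *Let $s$ and $1/\varepsilon$ be polylogarithmic. Let $\mathcal Q_i$, $i\in I$, be at most $n^2$ families of vertex sets of size at most $s$, and let $\nu$ be a probability distribution on $I$. We can enforce that every active vertex $x$ satisfies*
$$\sum_{i\in I}\nu(i)\,\mu_{\mathcal Q_i}\bigl(\{Q:Q\cap N[x]\ne\emptyset\}\bigr)<\varepsilon.\tag{1}$$

*Proof.* Let $W_i$ be the total weight $w$ of the alive members of $\mathcal Q_i$, and put
$$\Phi=\sum_i\nu(i)\ln(1+W_i).$$
Then $0\le\Phi=O(s\log n)$, and shrinking lists never increases $\Phi$.

Suppose that $x$ violates (1). For each alive set $Q$ meeting $N[x]$, there is a nonzero $a\in L(x)$ such that setting $L(x)=\{a\}$ and reducing shrinks a list in $Q$. There are at most three choices of $a$. Hence for some $a$ we have $\sum_i\nu(i)\pi_i\ge\varepsilon/3$, where $\pi_i$ is the $\mu_{\mathcal Q_i}$-measure of the sets in which a list shrinks.

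Branch into two instances: set $L(x)=\{a\}$, or remove $a$ from $L(x)$. In the first branch, $W_i$ decreases by at least $\pi_iW_i/2$. A nonzero $W_i$ is at least one, so $\ln(1+W_i)$ decreases by at least $\pi_i/4$. Thus $\Phi$ decreases by at least $\varepsilon/12$.

Continue until (1) holds. Each branching shrinks a list, so the branching tree has depth at most $3n$. Every root-to-leaf path takes the first branch $O(s\varepsilon^{-1}\log n)$ times. The tree therefore has quasipolynomial size, and each node is processed in time $n^{O(s)}$. ∎

**Proposition 13.** *Let $G\in\mathcal G$, let $\omega$ be a probability distribution on $V(G)$, and let $R'$ and $1/\delta$ be polylogarithmic. We can enforce that every ball $Z$ of radius $R'$ in the active graph satisfies $\omega(Z)\le\delta$.*

*Proof.* Put $s=2R'+1$ and $e=|E(\Xi_h)|$. For $u,v\in V(G)$, let $\mathcal Q_{uv}$ consist of the vertex sets of the $u,v$-paths with at most $s$ vertices. Apply Lemma 12 with $\nu(u,v)=\omega(u)\omega(v)$ and $\varepsilon=\delta^2/(9e^2s)$.

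Suppose that a resulting instance has a ball $Z$ of radius $R'$ with $\omega(Z)>\delta$. Draw $u,v$ independently from $\omega$ conditioned on $Z$. Then $\mathcal Q_{uv}$ has an alive member; draw $Q$ from $\mu_{\mathcal Q_{uv}}$. By (1), for each active $x$, the set $Q$ meets $N[x]$ with probability less than $\varepsilon/\delta^2$. Hence two independent copies of $Q$ touch with probability less than $1/(9e^2)$.

Subdivide every edge of $\Xi_h$ twice. Map the vertices of this subdivision independently to $Z$ as above, and draw a path for each of its $3e$ edges. Paths drawn for disjoint edges are independent. So, with positive probability, every two disjoint edges receive anticomplete paths.

For $u\in V(\Xi_h)$, let $X_u$ be the union of the paths drawn for the edges incident with $u$. These sets are connected and pairwise anticomplete. For $uv\in E(\Xi_h)$, the path drawn for the corresponding middle edge contains a link between $X_u$ and $X_v$. This link touches no other such link and no other $X_w$. Observation 3 ii) now contradicts $G\in\mathcal G$. ∎

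Let $A,B,K$ be pairwise disjoint sets. We say that $K$ *carries a theta* between $A$ and $B$ if there are anticomplete connected sets $A',B'$ with
$$A\subseteq A'\subseteq A\cup K,\qquad B\subseteq B'\subseteq B\cup K,$$
such that $K$ contains $h$ pairwise anticomplete long links between $A'$ and $B'$. This property does not depend on which vertices are active.

**Proposition 14.** *Let $A,B,K$ be pairwise disjoint, where $A$ and $B$ are connected and at distance more than $h$ in $G[A\cup K\cup B]$. We can enforce that one of the following holds:*

*i) we have found a theta carried by $K$ between $A$ and $B$;*

*ii) no connected set of active vertices of $K$ touches both $A$ and $B$.*

*Proof.* If $K=\emptyset$, then ii) holds. Otherwise let $\mathcal Q$ be the family of links between $A$ and $B$ that lie in $K$ and have at most $2h$ vertices. All of them are long. Apply Lemma 12 to this single family with $\varepsilon=1/(2h^3)$.

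If some member remains alive, two independent samples from $\mu_{\mathcal Q}$ touch with probability less than $1/h^2$. So $\mathcal Q$ has $h$ pairwise anticomplete members. We find them by exhaustive search, and i) holds.

Otherwise let $F$ be induced by $A$, $B$, and the active vertices of $K$. The interior of a shortest $A,B$-path is a link, so $\operatorname{dist}_F(A,B)>2h$. Let $A^*$ be the set of vertices within distance $h$ of $A$ in $F$. Let $B^*$ be the vertex set of the component of $F-A^*$ containing $B$. Consider the triples
$$(A^*,\,B,\,B^*\setminus B)\qquad\text{and}\qquad(A,\,B^*,\,V(F)\setminus(A\cup B^*)).$$
Both satisfy the hypothesis of the proposition. Their third entries are disjoint subsets of $K$, so one has size at most $|K|/2$. Continue with that triple.

Outcome i) for the new triple implies i) for the original one. The same holds for ii). Indeed, an $A,B$-path through active vertices of $K$ contains a corresponding path for each triple: its part from the last vertex in $A^*$ onward, and its part up to the first vertex in $B^*$. The process ends after $O(\log n)$ rounds. ∎

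## 6 Proof of Theorems 1 and 2

A separator from Proposition 11 may have exponentially many feasible assignments, so we cannot simply enumerate them. Instead we collect many such separators and use them to locate a different cut, which Proposition 14 can make.

**Proposition 15.** *There is a polylogarithmic $p$ such that, for $G\in\mathcal G$ with $n$ vertices, we can enforce that every component of the active graph has at most $(1-\frac1{2p})n$ vertices.*

*Proof.* Take $r,t$ from Section 3 and $q,R$ from Proposition 11. Put
$$R'=2R+h+2,\qquad \kappa=7+h(h+4),\qquad d=\lceil\log 3n\rceil,$$
$$p=8r\kappa q,\qquad \tau=2p^rdqt,\qquad M=4\kappa\tau.$$
All these numbers are polylogarithmic.

*Step 1: collecting separators.* Give every vertex of $G$ auxiliary weight one. For $i=1,\dots,M$, do the following.

1. By Proposition 13, enforce that every ball of radius $R'$ in the active graph has at most a $1/(qM)$ fraction of the total auxiliary weight. Let $G_i$ be the resulting active graph.
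2. By exhaustive search, find at most $q$ balls of radius $R$ in $G_i$ as in Proposition 11. Call them the *balls of round $i$*, and let $S_i$ be their union.
3. Let $Y_i\supseteq S_i$ be the union of the balls of radius $R'$ in $G_i$ with the same centers. Double the auxiliary weight of every vertex in $Y_i$.

The final total weight is at most $n(1+1/M)^M\le3n$. Hence every vertex belongs to at most $d$ of the sets $Y_i$.

Let $G'=G_M$, which is an induced subgraph of every $G_i$. Every component of $G'-S_i$ has at most $n/2$ vertices. Call a connected subset of $V(G')$ *rich* if it meets at least $\tau$ of the sets $S_i$.

*Step 2: there are fewer than $p$ pairwise anticomplete rich sets.* Suppose that there are $p$ such sets. We regard balls from different rounds as different. There are at least $p\tau$ pairs consisting of one of these sets and a ball that it meets. Balls meeting fewer than $r$ of the sets account for at most $rMq=p\tau/2$ pairs. So at least $\tau/2$ balls each meet at least $r$ of the sets. It follows that some $r$ of the sets, say $T_1,\dots,T_r$, all meet the same $\tau/(2p^r)=dqt$ balls.

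Order these balls by round, breaking ties arbitrarily. A ball *conflicts* with an earlier ball of round $i$ if its center lies in $Y_i$. Each ball conflicts with fewer than $dq$ earlier ones. By greedy coloring, there is a conflict-free family $\mathcal X$ of $t$ balls.

Let $X,X'\in\mathcal X$, where $X$ is earlier and belongs to round $i$. Both lie in $G_i$, each within distance $R$ of its center in that graph. Their centers are at distance more than $2R+h+2$ in $G_i$. Thus $X$ and $X'$ are anticomplete, and every path of $G'$ from $N[X]$ to $N[X']$ has more than $h$ vertices. This contradicts Proposition 8.

*Step 3: choosing where to cut.* Define an auxiliary graph on $V(G')$ by joining two vertices whenever some path of $G'$ between them is not rich. Let $\operatorname{dist}^*$ denote distance in this graph. It can be computed in quasipolynomial time by trying every set of fewer than $\tau$ indices $i$ for which the path may meet $S_i$.

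An edge of $G'$ meets at most $2d<\tau$ sets $S_i$, so it is also an edge of the auxiliary graph. Every connected subset of $V(G')$ containing two vertices with $\operatorname{dist}^*\ge2$ is rich.

Fix $z\in V(G')$. If $\operatorname{dist}^*(z,u)\le\kappa$, then some $z,u$-walk in $G'$ meets at most $\kappa\tau=M/4$ sets $S_i$. Hence $u$ and $z$ lie in the same component of $G'-S_i$ for at least $3M/4$ indices $i$. Double counting gives
$$|\{u:\operatorname{dist}^*(z,u)\le\kappa\}|\le\frac{Mn/2}{3M/4}=\frac{2n}3.\tag{2}$$

We may assume that $G'$ has a component with vertex set $C$ of size more than $2n/3$. Choose a maximal subset of $C$ whose vertices are pairwise at $\operatorname{dist}^*$ at least six. From each chosen vertex, follow a path of $G'$ until it first reaches $\operatorname{dist}^*$ two from its start; this is possible by (2). These paths are rich and pairwise anticomplete, so there are fewer than $p$ of them. By maximality, some chosen vertex $z$ satisfies
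$$|\{u:\operatorname{dist}^*(z,u)\le5\}|\ge\frac{2n}{3p}.\tag{3}$$

Write $\varphi(u)=\operatorname{dist}^*(z,u)$ for $u\in C$. This function changes by at most one along an edge. It suffices to enforce that

$(*)$ no path of the active graph joins a vertex with $\varphi\le5$ to a vertex with $\varphi>\kappa$.

Indeed, an active component inside $C$ is then contained in the set in (2) or disjoint from the set in (3). A component outside $C$ has fewer than $n/3$ vertices.

*Step 4: making the cut.* For $j=0,\dots,h$, put $a_j=5+j(h+4)$, so that $a_h+2=\kappa$. A *hub of level $j$* is the vertex set of a component of
$$G[\{u\in C:a_j\le\varphi(u)\le a_j+2\}]$$
on which $\varphi$ takes both values $a_j$ and $a_j+2$. Hubs are rich and pairwise anticomplete, so there are fewer than $p$ of them. Every path in $G[C]$ from $\varphi\le a_j$ to $\varphi\ge a_j+2$ meets a hub of level $j$. The hubs stay fixed, even if some of their vertices later become inactive.

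We maintain a family of pairwise anticomplete connected subsets of $C$, called *pieces*. They are disjoint from the hubs and cover all active vertices of $C$ outside the hubs. Initially they are the components obtained from $G[C]$ by deleting the hubs.

A piece is *crossing* if it touches hubs of different levels. These levels must be consecutive, since otherwise the piece would meet a hub of an intermediate level. A piece touching levels $j$ and $j+1$ contains vertices with $\varphi\le a_j+3$ and with $\varphi\ge a_{j+1}-1$. It is therefore rich.

Process each crossing piece $K$ as follows. Apply Proposition 14 in turn to each pair $A,B$ of hubs of different levels that touch $K$. Its hypothesis holds because the values of $\varphi$ on $A$ and on $B$ differ by at least $h+2$.

- If every pair gives outcome i), keep $K$ unchanged from now on.
- If some pair gives outcome ii), replace $K$ by the components of the subgraph induced by its active vertices. Call these the pieces of the next *generation*, and process those that are crossing.

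Each new piece touches fewer hubs than the piece it came from. So crossing pieces occur in fewer than $p$ generations. Pieces of one generation are pairwise anticomplete, so by Step 2 fewer than $p$ of them are crossing. Thus Proposition 14 is applied at most $p^4$ times. At the end, every piece carries a theta between any two hubs of different levels that it touches.

*Step 5: property $(*)$ now holds.* Otherwise some active path meets a hub of level $0$ and a hub of level $h$. Let $\Gamma$ be the bipartite graph whose nodes are the hubs and the pieces, with a hub adjacent to a piece when they touch. Then $\Gamma$ has an induced path $\Pi$ from a hub of level $0$ to a hub of level $h$. Nonconsecutive nodes of $\Pi$ are anticomplete in $G$.

The levels of successive hubs on $\Pi$ differ by at most one. Hence $\Pi$ contains pieces $K_1,\dots,K_h$, in this order, such that the hub $A_i$ just before $K_i$ and the hub $B_i$ just after it have different levels. Let $A_i'\supseteq A_i$ and $B_i'\supseteq B_i$ be the two connected sets of a theta carried by $K_i$.

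Put $X_0=A_1'$ and $X_h=B_h'$. For $0<i<h$, let $X_i$ be the union of $B_i'$, $A_{i+1}'$, and all nodes of $\Pi$ from $B_i$ to $A_{i+1}$. These sets are connected. They are pairwise anticomplete, because $\Pi$ is induced and $A_i'$ is anticomplete to $B_i'$.

The $h$ long links in $K_i$ are links between $X_{i-1}$ and $X_i$. They touch no other $X_j$ and no link in another $K_j$. Observation 3 iii) gives $G\notin\mathcal G$, a contradiction. ∎

We can now prove the two main results.

**Theorem 1 (restated).** *For every $h\ge3$, MWIS and List 3-Coloring can be solved in quasipolynomial time in $\Xi_h$-induced-minor-free graphs.*

*Proof.* Instances with one vertex are trivial. Otherwise apply Proposition 15. In each resulting instance, solve the components of the active graph recursively and combine their solutions with the values of the inactive vertices. Return the best solution found, if there is one.

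Each call takes quasipolynomial time and makes quasipolynomially many recursive calls. The recursion has depth $O(p\log n)$, which is polylogarithmic. Hence the total time is quasipolynomial. ∎

For Theorem 2 we need one more known result. An *asteroidal triple of nonpaths* consists of three pairwise anticomplete connected sets, none inducing a path, such that any two are joined by a path avoiding the closed neighborhood of the third.

**Theorem 16 (Bonnet and Chang [2]; Czyżewska, Masařík, Pilipczuk, and Rzążewski [8]).** *There is a graph class on which Maximum Independent Set and 3-Coloring are NP-hard, and in which no induced minor of a member contains an asteroidal triple of nonpaths.*

*Proof of Theorem 2.* i) We show that $H$ is an induced minor of $\Xi_h$ for $h=2|V(H)|+2$, so that Theorem 1 applies.

Mark the branch vertices of $H$, and one vertex in each component that has none. Since the skeleton is a linear forest, we can order the marked vertices as $v_1,\dots,v_s$ so that $H$ is the union of internally disjoint subgraphs of three kinds:

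- paths between consecutive marked vertices;
- cycles through one marked vertex;
- pendant paths at marked vertices.

Keep the first $2s-1$ thetas of $\Xi_h$. In theta number $2i-1$, contract one entire path to a vertex representing $v_i$. The other paths of that theta become cycles through $v_i$. By contractions and deletions, they provide the required cycles and pendant paths at $v_i$. Likewise, theta number $2i$ provides the required paths between $v_i$ and $v_{i+1}$.

ii) The skeleton contains a cycle or a vertex of degree at least three. In either case it has three vertices $u,v,w$ such that any two are joined in the skeleton by a path avoiding the third.

The sets $N_H[u]$, $N_H[v]$, and $N_H[w]$ are connected and do not induce paths. By the distance assumption, they are pairwise anticomplete. Expand a skeleton path from $u$ to $v$ avoiding $w$ into a path $P$ of $H$. Every path from $P$ to $w$ passes through a branch vertex other than $w$. So $P$ is at distance at least four from $w$ and avoids the closed neighborhood of $N_H[w]$.

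By symmetry, the three sets form an asteroidal triple of nonpaths. Hence every graph in the class of Theorem 16 is $H$-induced-minor-free. ∎

## 7 Conclusion

A single theta can have exponentially many minimal separators. However, unless every problem in NP has a quasipolynomial algorithm, a class on which MWIS or List 3-Coloring is NP-hard must contain every theta chain as an induced minor. Theorem 2 shows that, among graphs whose branch vertices are far apart, nothing beyond the induced minors of theta chains is forced.

Three questions are left open here. The first is whether the algorithms can be made polynomial; in our running time, even the power of $\log n$ in the exponent depends on $H$. The second is the classification of graphs $H$ with branch vertices at distance at most three, for which Theorem 2 gives only a sufficient condition for tractability. The third is whether Theorem 1 extends to all the induced subgraph problems treated in [11].
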